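\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof of the ramified trigonal construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Ortega extended Recillas' trigonal construction to double covers
with two branch points. We derive both cases of their theorem from one count
of incidences between the faces and the vertices of a cube. We also treat the
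covers for which the construction leads to a nodal curve.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Recillas \cite{r}, the Prym variety of an \'etale double cover
of a trigonal curve is the Jacobian of a tetragonal curve. Lange and Ortega
\cite{lo} found the analogue for double covers with two branch points. This
note gives a short direct proof of their result.

We work over $\CC$. A \emph{tower} is a pair of covers of smooth connected
projective curves
$$
\tC \stackrel{f}{\ra} C \stackrel{h}{\ra} \PP^1,
$$
where $C$ has genus $g\ge 3$, $h$ has degree $3$, and $f$ has degree $2$ and
exactly two branch points $p_1,p_2$, at which $h$ is unramified. The Prym
variety $P(f)$ is a principally polarized abelian variety (ppav) of dimension
$g$. As in \cite{lo}, the tower is \emph{special} if $h(p_1)=h(p_2)$ and
\emph{general} if not. We call it \emph{transversal} if the fibres of $h$
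through $p_1$ and $p_2$ are reduced. Special towers are always transversal.

Write $\cR b^{tr}_{g,sp}$ and $\cR b^{tr,\circ}_{g,gen}$ for the moduli spaces
of special towers and of transversal general towers. Let $\cM^{tet}_{g,1}$
parametrize the covers $X\ra\PP^1$ of degree $4$ and genus $g$ which have one
fibre of type $(2,2)$ and an unramified point in every other fibre. Let
$\cR^{tet}_{g+1}$ parametrize the connected \'etale double covers of smooth
tetragonal curves of genus $g+1$. These are reduced coarse moduli spaces, and
the map to $\PP^1$, up to automorphisms of $\PP^1$, is part of the data.

\begin{thm}[Lange--Ortega] \label{main}
\begin{enumerate}
\item[(a)] The spaces $\cR b^{tr}_{g,sp}$ and $\cM^{tet}_{g,1}$ are
canonically isomorphic. If $X$ corresponds to the tower $h\circ f$, then
$P(f)\simeq JX$ as ppav's.
\item[(b)] There is a canonical morphism
$\cR b^{tr,\circ}_{g,gen}\ra\cR^{tet}_{g+1}$. If it sends $h\circ f$ to
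$\pi:Y\ra X$, then there is a canonical isomorphism of ppav's
$P(f)\simeq P(\pi)$.
\end{enumerate}
\end{thm}

In \cite{lo}, part (b) is stated for all general towers. However,
transversality is used there implicitly, and without it $\pi$ is not \'etale.
Indeed, if $p_1+2r$ is a fibre of $h$ and $q_1=f^{-1}(p_1)$, then the divisor
$q_1+f^*r$ is a fixed point of the involution in \cite[Lemma 2.1]{lo}. We show
in Proposition \ref{nodal} that the isomorphism of Prym varieties holds for
these towers too, with an admissible cover in place of the \'etale one. Thus
all towers of \cite{lo} are covered.

Lange and Ortega deduce (a) from Donagi's trigonal construction for nodal
curves \cite{d}. For (b) they prove the smoothness of a curve in $\tC^{(3)}$,
compute its class in $P(f)$ with Macdonald's formula and apply Welters'
criterion. Covers with two branch points occur earlier in work of Dalalyan
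(see the end of \cite{lo}) and of Recillas and Rodr\'\i guez \cite{rr}. The
latter pass to the Galois closure and compute kernels of isogenies.

The work closest to our argument is that of Kanev and Lange
\cite[Theorems 1 and 2]{kl}. They map the dual of $P(f)$ to a Prym--Tyurin
variety in $JY$ and show that this is an isomorphism for simply ramified
towers. For those towers this gives the isomorphism in (b), once that variety
is identified with $P(\pi)$. We borrow from them the use of a correspondence,
its transpose and duality. Izadi and Lange \cite{il} treat the tetragonal
construction in a similar way, and the description of the curves by signed
permutations is Donagi's \cite[Section 2]{d}.

Our simplification consists of two observations. First, the single identity
\eqref{count} gives the isomorphism of ppav's in (a) and (b) at once, also
when $h$ has points of total ramification. Second, the local splitting
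\eqref{split} describes the ramification, the inverse construction and the
behaviour in families. So the proof of Theorem \ref{main} needs no cycle
classes, singular curves, Prym--Tyurin varieties or computations of kernels.

Section 2 constructs $\pi:Y\ra X$, and Section 3 compares the Prym varieties.
Parts (a) and (b) are deduced in Sections 4 and 5.

\section{The curves associated to a tower}

Consider a tower, with involution $\iota$ on $\tC$, and let $U\subset\PP^1$ be
the complement of the branch locus of $h\circ f$. Identify the six points over
a base point of $U$ with the faces $x_i=\pm1$ of the cube $[-1,1]^3$, so that
$\iota$ exchanges opposite faces. The monodromy is then a homomorphism
$$
\rho:\pi_1(U)\ra W
$$
to the symmetry group $W$ of the cube, the group of signed permutation
matrices. Let $G$ be its image.

By Riemann's existence theorem, $\rho$ turns finite $W$-sets into smooth
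projective curves over $\PP^1$, possibly disconnected, and equivariant maps
into morphisms. The $6$ faces give $\tC$ and the $3$ coordinate axes give $C$.
We let $Y$ be the curve given by the $8$ vertices and $X$ the curve given by
the $4$ diagonals. This yields covers
$$
Y\stackrel{\pi}{\ra}X\stackrel{k}{\ra}\PP^1
$$
of degrees $2$ and $4$. The involution of $Y$ induced by $-1\in W$ is again
called $\iota$. A vertex amounts to a choice of one face from each opposite
pair. So $Y$ is the normalization of the curve of liftings of the fibres of
$h$ used in \cite{lo}.

The following lemma holds for any homomorphism $\rho:\pi_1(U)\ra W$.

\begin{lem} \label{local}
Let $\Delta$ be a small disc around $a\in\PP^1$.
\begin{enumerate}
\item[(i)] If the local monodromy at $a$ fixes a vertex, then over $\Delta$
\begin{equation} \label{split}
\tC\simeq C\sqcup C,\qquad X\simeq\Delta\sqcup C,\qquad Y\simeq X\sqcup X.
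\end{equation}
\item[(ii)] If it changes the signs of $m\in\{1,2\}$ coordinates, then over $a$
the maps $h$ and $\pi$ are \'etale, $f$ has $m$ branch points, and the fibre
of $k$ is of type $(2,2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $v$ be the fixed vertex. The three faces through $v$ are indexed by
the axes, and so are the three neighbours of $v$. The remaining faces and
vertices are the opposites of these and of $v$.

(ii) Such a sign change has order $2$. It fixes every axis, exchanges $m$
pairs of faces, and fixes no diagonal and no vertex.
\end{proof}

A transversal tower satisfies (ii) at $h(p_1)$ and $h(p_2)$, with $m=2$ if it
is special and $m=1$ if it is general. At every other point it satisfies (i),
because $f$ is trivial over $h^{-1}(\Delta)$ and a section of $f$ selects a
vertex.

The vertices form two tetrahedra $x_1x_2x_3=\pm1$, exchanged by $-1$. Let
$W^+$ be the subgroup preserving each of them. Then $W=W^+\times\{\pm1\}$, and
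the action on the diagonals identifies $W^+$ with $S_4$. The double
transpositions are the changes of two signs.

\begin{prop} \label{curves}
For a transversal tower, $X$ is connected and $\pi$ is \'etale.
\begin{enumerate}
\item If the tower is general, then $Y$ is connected and $g_X=g+1$.
\item If it is special, then $G\subset W^+$, $Y\simeq X\sqcup X$ and $g_X=g$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{local} shows that $\pi$ is \'etale. The group $G$ is transitive on
the axes and contains one change of $m$ signs, so it contains all of them. For
$m=1$ these generate a group which is transitive on the vertices. For $m=2$
they generate a group which is transitive on each tetrahedron. In that case
all local monodromies lie in $W^+$, so $G\subset W^+$, and $Y$ has two
components exchanged by $\iota$.

The ramification divisor $R_h$ has degree $2g+4$. By Lemma \ref{local},
$\deg R_k$ exceeds this by $4$ in case (1) and by $2$ in case (2). Now apply
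$2g_X-2=\deg R_k-8$.
\end{proof}

\section{The isomorphism of Prym varieties}

We use the following standard facts (see \cite{m} and
\cite[Chapters 11 and 12]{bl}). Identify each ppav with its dual. A
homomorphism $\varphi:A\ra B$ of ppav's then has a dual $\wh\varphi:B\ra A$,
and $\varphi^*\Theta_B\equiv n\Theta_A$ if and only if $\wh\varphi\varphi=n$.
For a cover of curves, norm and pull-back are dual to each other. The Jacobian
of a disconnected curve is the product of the Jacobians of its components.

The Prym variety of a double cover with involution $\iota$ is
$\ker(1+\iota)^0=\im(1-\iota)$. If the cover is connected with $0$ or $2$
branch points, the theta divisor restricts to twice a principal polarization
on it. In other words, its inclusion $j$ in the Jacobian satisfies
\begin{equation} \label{two}
\wh\jmath\, j=2.
\end{equation}
This also holds for the trivial cover $X\sqcup X\ra X$, whose Prym variety is
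the ppav $JX$, embedded by $x\mapsto(x,-x)$.

\begin{prop} \label{key}
For every tower there is a canonical homomorphism $s:JY\ra P(f)$ with
$s\iota=-s$ and $s\wh s=2$.
\end{prop}

\begin{proof}
The incident pairs (vertex, face) form a $W$-set, and so define a
correspondence $S$ from $Y$ to $\tC$. It sends a vertex to the sum of the
three faces through it. Its transpose $\wh S$ sends a face to the sum of its
four vertices. Each is a pull-back followed by a norm, so they induce dual
homomorphisms between $JY$ and $J\tC$.

Every face contains exactly one of two opposite vertices. Hence
\begin{equation} \label{fibre}
S(\iota y)=\iota S(y),\qquad S(y+\iota y)=\text{a fibre of } h\circ f
\end{equation}
for all $y\in Y$ over $U$, and by continuity for all $y\in Y$. The fibres are
linearly equivalent, so $\iota S=S\iota=-S$ on $JY$. Therefore $S=js$, where
$j:P(f)\ra J\tC$ is the inclusion, and $s\iota=-s$.

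A face $q$ has four vertices. It shares two of them with each of the four
adjacent faces and none with $\iota q$. The faces adjacent to $q$ are also
those adjacent to $\iota q$, so
\begin{equation} \label{count}
S\wh S\,(q-\iota q)=4\,(q-\iota q).
\end{equation}
Since $P(f)=\im(1-\iota)$, this gives $S\wh Sj=4j$. On the other hand
$S\wh Sj=js\wh s\,\wh\jmath j=2js\wh s$ by \eqref{two}. As $j$ is injective
and groups of homomorphisms are torsion free, $s\wh s=2$.
\end{proof}

\begin{thm} \label{prym}
For a transversal tower, $\wh s$ induces an isomorphism of ppav's
$P(f)\ra P(\pi)$.
\end{thm}

\begin{proof}
Dualizing $s\iota=-s$ gives $\iota\wh s=-\wh s$. So $\wh s=i\varphi$, where
$i:P(\pi)\ra JY$ is the inclusion and $\varphi:P(f)\ra P(\pi)$. By Proposition
\ref{curves}, $P(\pi)$ has dimension $g$ and \eqref{two} applies to $i$. Hence
$$
2=s\wh s=\wh\varphi\,\wh\imath\, i\,\varphi=2\,\wh\varphi\varphi .
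$$
Thus $\wh\varphi\varphi=1$, so $\varphi$ is injective and respects the
polarizations. It is surjective because the dimensions agree.
\end{proof}

\section{Special towers}

\begin{proof}[Proof of Theorem \ref{main}(a)]
For a special tower, $k:X\ra\PP^1$ belongs to $\cM^{tet}_{g,1}$ by Lemma
\ref{local} and Proposition \ref{curves}. Theorem \ref{prym} gives
$P(f)\simeq P(\pi)\simeq JX$. It remains to show that the resulting map of
moduli spaces is an isomorphism.

\medskip
{\bf Step 1}: {\it The inverse map.}
Let $k:X\ra\PP^1$ be in $\cM^{tet}_{g,1}$, and view its monodromy as a
homomorphism $\rho$ to $S_4=W^+$, with image $G$. The faces and the axes
define covers $\tC\stackrel{f}{\ra}C\stackrel{h}{\ra}\PP^1$. At the fibre of
type $(2,2)$, Lemma \ref{local}(ii) applies with $m=2$. Every other local
monodromy fixes a diagonal and lies in $W^+$, so it fixes a vertex and Lemma
\ref{local}(i) applies. Hence $f$ has exactly two branch points, they lie in
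one reduced fibre of $h$, and $\deg R_h=\deg R_k-2=2g+4$.

Suppose that $C$ is disconnected. Then $G$ fixes an axis, say the first, so
each element of $G$ multiplies $x_1$ by a sign. This sign is $+1$ for the
local monodromies which fix a vertex. It is $+1$ for the remaining one as
well, since the product of all of them is $1$. So $G$ preserves the function
$x_1$ and is not transitive on a tetrahedron. This contradicts the
connectedness of $X$.

So $C$ is connected of genus $g$, and $\tC$ is connected because $f$ is
ramified. We have obtained a special tower. The two constructions are inverse
to each other, since both keep $\rho$, and conjugacy under $W$ is the same as
conjugacy under $W^+$.

\medskip
{\bf Step 2}: {\it Both maps are morphisms.}
The deformation space of a cover of $\PP^1$ is smooth: it is the product of
the deformation spaces $z=w^e+c_2w^{e-2}+\dots+c_e$ of the ramification
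points. For a tower, $h(p_1)$ and $h(p_2)$ are two further coordinates.
Staying special, or keeping a fibre of type $(2,2)$, means that two
coordinates are equal. Hence both moduli stacks are smooth, and it suffices to
perform the constructions for families over a smooth base $T$.

Off the branch divisor in $\PP^1\times T$, the $W$-sets above define finite
\'etale covers. We extend them by normalization. Now let $\Delta$ be a small
neighbourhood of a point of $\PP^1\times T$. In case (i) of Lemma \ref{local},
the local section of $f$, respectively of $k$, extends over $\Delta$. So the
local monodromy group fixes a vertex and \eqref{split} still holds. In case
(ii) the branch divisor is a section $z=a(t)$, and all four covers are
disjoint unions of copies of $\Delta$ and of $\{w^2=z-a(t)\}$. In both cases
the new families are smooth over $T$, and their fibres are the curves
constructed above.
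\end{proof}

\section{General towers}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Proposition \ref{curves}, $\pi:Y\ra X$ belongs to $\cR^{tet}_{g+1}$. Step 2
above applies equally to transversal general towers and shows that this
defines a morphism. The isomorphism of ppav's is Theorem \ref{prym}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
Lange and Ortega ask for the degree of this morphism \cite[Remark 5.3]{lo}. It
is injective. Indeed, the first component of
$\rho:\pi_1(U)\ra W^+\times\{\pm1\}$ is the monodromy of $k$. The second is
nontrivial exactly around the two points under the fibres of type $(2,2)$. So
$k$ alone determines $\rho$, and hence the tower.
\end{rem}

We finally consider a tower which is not transversal. It is general, and
$n\in\{1,2\}$ of the fibres of $h$ have the form $p_i+2r$. At such a fibre the
local monodromy is conjugate to
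$$
(x_1,x_2,x_3)\mapsto(-x_1,x_3,x_2).
$$
This fixes no vertex. It fixes the two diagonals with $x_2=-x_3$ and exchanges
the other two. So the fibre of $k$ is of type $(2,1,1)$, and $\pi$ is branched
at its two unramified points. The points $y',y''\in Y$ above them satisfy
$S(y')=S(y'')=q_i+f^*r$, where $q_i=f^{-1}(p_i)$. In particular
\begin{equation} \label{fibre2}
S(y'+y'')=\text{a fibre of } h\circ f .
\end{equation}
Let $\ov Y$ be obtained from $Y$ by joining each of the $n$ pairs $y',y''$ to
a node, and let $\ov\pi:\ov Y\ra\ov X=\ov Y/\iota$. The map $k$ descends to
$\ov X$. The fixed points of $\iota$ on $\ov Y$ are exactly the nodes, and
$\iota$ preserves their branches.

When $\ov Y$ is connected, a cover with this property is called
\emph{admissible}. For such a cover, Beauville
\cite[Proposition 3.5 with its proof, and Theorem 3.7]{b} shows the following.
The group $P(\ov\pi)=(\ker\Nm)^0\subset J\ov Y$ is an abelian variety of
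dimension $p_a(\ov X)-1$. The pull-back $\nu:P(\ov\pi)\ra JY$ is an isogeny
onto $P(\pi)$, and $P(\ov\pi)$ has a principal polarization for which
$\wh\nu\nu=2$.

\begin{prop} \label{nodal}
For a tower which is not transversal, $\ov\pi$ is admissible,
$p_a(\ov X)=g+1$, and there is a canonical isomorphism of ppav's
$P(\ov\pi)\simeq P(f)$.
\end{prop}

\begin{proof}
Being transitive on the axes, $G$ contains an element of order $3$. So $X$ is
connected or has two components, of degrees $1$ and $3$. In the second case
each component contains an unramified point of a fibre of type $(2,1,1)$.
Hence $\ov X$ is connected, and so is $\ov Y$, since $\iota$ has a fixed
point. Moreover $\deg R_k=2g+4+2(2-n)$, so
$$
2p_a(\ov X)-2=\deg R_k-8+2n=2g .
$$

It follows that $P(\ov\pi)$ and $P(\pi)$ have dimension $g$. By Proposition
\ref{key}, $\wh s$ maps $P(f)$ to $P(\pi)$ with finite kernel, hence onto it.
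From $\wh ss\wh s=2\wh s$ we get $\wh ss=2$ on $P(\pi)$, and therefore
$\wh\nu\,\wh s\,s\nu=4$. It now suffices to show that $s\nu$ kills the points
of order $2$. For then $s\nu=2\psi$ with $\wh\psi\psi=1$, and $\psi$ is the
required isomorphism.

Let $L\in P(\ov\pi)$ have order $2$. Then $\iota^*L\simeq L^{-1}\simeq L$. As
$\ov Y$ is connected, $\iota$ lifts to an involution of $L$. Choose an
invariant rational section of $L$ which is nonzero on every component, and let
$D$ be its divisor on $Y$. Then $D$ is $\iota$-invariant of degree $0$. Its
multiplicities at $y'$ and $y''$ are both even or both odd, according as the
involution acts by $+1$ or $-1$ on the fibre of $L$ at the node. So $D$ is an
integral combination of divisors $y+\iota y$ and $y'+y''$. By \eqref{fibre}
and \eqref{fibre2}, $S(D)$ is a combination of fibres of total degree $0$.
Hence $s\nu(L)=0$.
\end{proof}

\end{document}
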